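\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\tw}{tw}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\MakeUppercase{Tight Bounds for Bounded-Degree Product Structure of Planar Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Joret, Micek, Morin and Wood constructed $n$-vertex planar graphs $G$ of maximum degree $5$ for which $G\subseteq H\boxtimes P\boxtimes K_c$, with $P$ a path and $H$ of treewidth $t$ and maximum degree $\Delta$, forces $t\Delta c\ge 2^{\Omega(\sqrt{\log\log n})}$. We determine the correct bound to within a polylogarithmic factor. For $n$-vertex planar graphs of any fixed maximum degree $d\ge3$, the smallest attainable value of $t\Delta c$ is, in the worst case,
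\[
  2^{\sqrt{2\log_2(d-1)\log_2 n}\,\pm\, O(\log\log n)} .
\]
We obtain equally precise bounds when $H$ is a tree of unrestricted degree, and we find the asymptotically optimal trade-off between $\Delta$ and $tc$. In particular, if $t$ and $c$ are constants, then $\Delta$ must be polynomial in $n$, even for planar graphs of maximum degree $3$.
\end{abstract}

\section{Introduction}

The planar graph product structure theorem \cite{queue} provides, for each planar graph $G$, a path $P$ and a graph $H$ of treewidth\footnote{A \emph{tree decomposition} of $H$ assigns a \emph{bag} of vertices of $H$ to each node of a tree, so that the ends of each edge share a bag and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(H)$ is the least $t$ for which this can be done with bags of size at most $t+1$.} at most $3$ such that $G\subseteq H\boxtimes P\boxtimes K_3$. Here $\boxtimes$ is the strong product,\footnote{The \emph{strong product} $G_1\boxtimes G_2$ has vertex-set $V(G_1)\times V(G_2)$. Two distinct vertices are adjacent when they are equal or adjacent in each coordinate.} and $\subseteq$ denotes containment up to isomorphism. The theorem reduces many problems on planar graphs to problems on $H$, so one would like $H$ to have small maximum degree when $G$ does.

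For positive integers $t$, $\Delta$ and $c$, say that $G$ has a \emph{$(t,\Delta,c)$-structure} if $G\subseteq H\boxtimes P\boxtimes K_c$ for some path $P$ and some graph $H$ of treewidth at most $t$ and maximum degree at most $\Delta$. Let $\mathcal G_{n,d}$ be the set of $n$-vertex planar graphs of maximum degree at most $d$. We study the following question.
\begin{quote}
  What is the least integer $f_d(n)$ such that every graph in $\mathcal G_{n,d}$ has a $(t,\Delta,c)$-structure with $t\Delta c\le f_d(n)$?
\end{quote}

Dujmovi\'c, Joret, Micek, Morin and Wood \cite{source} proved that $f_5(n)\ge 2^{\Omega(\sqrt{\log\log n})}$ for infinitely many $n$. Their graphs are complete binary trees with a path through each level, and resemble pieces of the hyperbolic plane. A related qualitative theorem of Hume, Mackay and Tessera \cite{hmt} excludes regular maps from the hyperbolic plane to the product of the $3$-regular tree and a space of polynomial growth. We know of no earlier improvement to the bound in \cite{source}, and of no earlier upper bound of the form $n^{o(1)}$.

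We answer the question up to a factor that is polylogarithmic in $n$ for each fixed $d$. Throughout, $\log$ is the binary logarithm, all implicit constants are absolute, and
\[
  b:=d-1,\qquad L:=\log_b n .
\]

\begin{thm}\label{main}
  For all integers $n\ge d\ge 3$,
  \[ \log_b f_d(n)=\sqrt{2L}\pm O(\log(L+1)). \]
  In particular, $f_3(n)=2^{\sqrt{2\log n}\pm O(\log\log n)}$.
\end{thm}

The bound in \cite{source} is deduced from the same bound for products whose first factor is a tree of arbitrary degree. Let $g_d(n)$ be the least $c$ such that each $G\in\mathcal G_{n,d}$ satisfies $G\subseteq T\boxtimes P\boxtimes K_c$ for some tree $T$ and path $P$. We determine this function to the same precision.

\begin{thm}\label{main_tree}
  For all integers $n\ge d\ge 3$,
  \[ \log_b g_d(n)=\sqrt{L/2}\pm O(\log(L+1)). \]
\end{thm}

Our last theorem separates the roles of the parameters. It involves the error term
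\[
  \eta(\mu,\kappa):=(\kappa+1)\log(\mu+2)+(\mu+1)\log(\kappa+2),
\]
which is $o(\mu\kappa)$ when $\mu$ and $\kappa$ both tend to infinity.

\begin{thm}\label{tradeoff}
  There is a constant $C$ such that the following hold for all integers $n\ge d\ge3$.
  \begin{enumerate}
    \item[(a)] There exists $G\in\mathcal G_{n,d}$ such that, whenever $G$ has a $(t,\Delta,c)$-structure, $\mu:=\log_b\Delta$ and $\kappa:=\log_b(tc)$ satisfy $\mu\kappa\ge L/2-C\eta(\mu,\kappa)$.
    \item[(b)] If $\Delta$ and $c$ are positive integers and $\mu:=\log_b\Delta$ and $\kappa:=\log_b c$ satisfy $\mu\kappa\ge L/2+C\eta(\mu,\kappa)$, then every $G\in\mathcal G_{n,d}$ has a $(4,\Delta,c)$-structure.
  \end{enumerate}
\end{thm}

For fixed $d$, part (a) shows that bounded $t$ and $c$ force $\Delta\ge n^{\Omega(1)}$, and that bounded $\Delta$ forces $tc\ge n^{\Omega(1)}$. By part (b), for every $\varepsilon>0$ we can take $t=4$, either one of $\Delta$ and $c$ to be a constant depending on $d$ and $\varepsilon$, and the other to be at most $n^\varepsilon$.

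The graphs behind our lower bounds are subdivided grids in which each bounded face contains a wall, joined to the boundary of the face by many trees. A new construction is needed, since our upper bound shows that the graphs of \cite{source} have structures with $t\Delta c\le 2^{O(\sqrt{\log\log n})}$. The lower bound proofs do reuse a central idea of \cite{source}: repeatedly pass to a consecutive group of trees that remains connected through a grid, until the branching of the trees overloads some layer.

\section{Proof of the Lower Bounds}

All graphs are finite and simple. For $D\subseteq V(H)$, the set of vertices outside $D$ with a neighbour in $D$ is $N_H(D)$. We identify a component of a graph with its vertex-set. The weight of a set or graph is the sum of the weights of its vertices.

\subsection{Partitions}

An \emph{$H$-partition} of $G$ is a family $(B_x:x\in V(H))$ of disjoint, possibly empty, \emph{parts} covering $V(G)$, such that the ends of each edge of $G$ lie in parts with equal or adjacent indices. For $D\subseteq V(H)$, let $B_D:=\bigcup_{x\in D}B_x$. When $H$ is a path, the partition is a \emph{layering} and its parts are \emph{layers}. Given a layering, a set is \emph{$K$-thin} if it has at most $K$ vertices in each layer. The next two observations are immediate; see also \cite{queue,source}.

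\begin{obs}\label{partitions}
  For a path $P$, we have $G\subseteq H\boxtimes P\boxtimes K_c$ if and only if $G$ has a layering indexed by $P$ and an $H$-partition whose parts are $c$-thin.
\end{obs}

\begin{obs}\label{spread}
  Let $r$ be a positive integer. If $Z$ is $K$-thin and any two vertices of $W$ are at distance less than $r$ in $G$, then $|Z\cap W|\le Kr$.
\end{obs}

If a graph of treewidth at most $t$ has non-negative vertex weights, then one can delete at most $t+1$ vertices so that each remaining component has at most half the total weight. In a tree, one vertex suffices; see \cite{rs}. We also need the following refinement. Its proof is the standard lowest common ancestor argument, used for example in \cite{flms}.

\begin{lem}\label{separate}
  Let $\tw(H)\le t$, let $\omega:V(H)\to[0,\infty)$, let $S_0\subseteq V(H)$, and let $k\ge1$ be an integer. There is a set $S$ with $S_0\subseteq S\subseteq V(H)$ and $|S|\le 2(k+|S_0|)(t+1)$ such that
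  \begin{enumerate}
    \item[(i)] each component $D$ of $H-S$ has $\omega(D)\le\omega(H)/k$ and $|N_H(D)|\le2(t+1)$; and
    \item[(ii)] these components have at most $4^{t+2}(k+|S_0|)$ distinct neighbourhoods.
  \end{enumerate}
\end{lem}

\begin{proof}
  Take a tree decomposition with bags of size at most $t+1$, over a rooted tree $T$ in which each node has at most two children. While there is a node $z$ such that the undeleted vertices in bags at or below $z$ have weight greater than $\omega(H)/k$, mark a deepest such node and delete those vertices. Fewer than $k$ nodes are marked. Next, for each vertex of $S_0$, mark a node whose bag contains it. Finally, mark all lowest common ancestors of marked nodes, which at most doubles their number. Let $S$ be the union of the original bags of the marked nodes.

  Let $D$ be a component of $H-S$. The nodes whose bags meet $D$ form a subtree with no marked node. Thus either no vertex of $D$ was deleted, or all of $D$ was deleted in one step. In the second case this subtree lies at or below a child of the node marked in that step. The stopping rule in the first case, and the choice of a deepest node in the second, give $\omega(D)\le\omega(H)/k$.

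  Removing the marked nodes from $T$ leaves at most $4(k+|S_0|)$ subtrees. Each is adjacent to at most two marked nodes, since the marked set is closed under lowest common ancestors. The component $D$ appears in just one of these subtrees, and $N_H(D)$ is contained in the adjacent marked bags. This proves the remaining claims.
\end{proof}

\subsection{The Construction}

Let $h$ be a positive integer, let $w:=b^h$, and let $\ell$ be a power of two with $20\le w\le\ell\le2^w$. The graph $G_{h,\ell}$ has three ingredients.

\emph{The frame.} Start with the plane $(w+1)\times(w+1)$ grid, and call its $w^2$ bounded faces \emph{cells}. Replace each edge by a path with $2\ell$ internal vertices, called a \emph{side}. Group these vertices into $\ell$ adjacent pairs, called \emph{sites}. Split each vertex of degree $4$ into two adjacent vertices of degree $3$, preserving the embedding.

\emph{The trees.} Let $F$ be the rooted tree of height $2h+\log\ell\le2w$ in which vertices of depth less than $2h$ have $b$ children, and vertices of depth $2h,\ldots,2h+\log\ell-1$ have two children. It has $w^2\ell$ leaves. Inside each cell, draw one copy of $F$ for each of the $4\ell$ sites on its boundary, and join the root to a vertex of that site. When a site borders two cells, use a different vertex for each.

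\emph{The walls.} In each cell, number the leaves of the trees $0,\ldots,4w^2\ell^2-1$ in their order around the cell, starting at a corner. Attach to leaf $i$ a path
\[
  (i,1)^-,(i,1)^+,(i,2)^-,(i,2)^+,\ldots,(i,r_i)^-,(i,r_i)^+ ,
\]
called \emph{column $i$}, by joining the leaf to the \emph{top} $(i,1)^-$. If $\ell$ divides $i$, the column is \emph{long} and $r_i:=w\ell$. Otherwise it is \emph{short} and $r_i$ is the largest power of two dividing $i$. For $j\in\{1,\ldots,w\ell\}$, add the edge $(i,j)^+(i',j)^-$ whenever $i<i'$ are consecutive members of $\{a:r_a\ge j\}$. The vertices with second coordinate $j$ now form a path, called \emph{row $j$}.

Each row passes underneath the columns that are too short to meet it, so $G_{h,\ell}$ is planar. Vertices of the trees have degree at most $b+1=d$, and all others have degree at most $3$.

\begin{obs}\label{size}
  $G_{h,\ell}$ has at most $w^6\ell^2$ vertices and diameter less than $20w\ell$.
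\end{obs}

\begin{proof}
  In one cell, the trees have at most $8w^2\ell^2$ vertices and the long columns have $8w^3\ell^2$. Each of the $\log\ell\le w$ possible lengths of a short column accounts for $4w^2\ell^2$ vertices. The frame has at most $11w^2\ell$ vertices. The total is at most $20w^5\ell^2\le w^6\ell^2$. The frame has diameter at most $(2w+2)(2\ell+2)$, and each vertex is within distance $2w\ell+2w+1$ of the frame.
\end{proof}

The \emph{ray} of a leaf is the following path. It runs from the root of the tree to that leaf, and then down the attached column to the last row of that column. As long as the current column $i$ is short, the ray steps along row $r_i$ to column $i-r_i$ and descends to the last row of this new column. Note that $i-r_i$ is divisible by $2r_i$, so column $i-r_i$ is longer than column $i$ and immediately precedes it in row $r_i$.

\begin{obs}\label{rays}
  Each ray visits all rows of its cell, in increasing order, and uses only columns attached to its own tree. A vertex of row $j$ lies on at most $\min\{2j,\ell\}$ rays.
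\end{obs}

\begin{proof}
  Each step along a row clears the lowest non-zero binary digit of the column number, and these steps stop at a multiple of $\ell$. The leaves of each tree form an interval that starts at a multiple of $\ell$. This gives the first claim. If the ray of leaf $i$ contains a vertex of row $j$ and column $i'$, then $i-i'$ is a sum of distinct powers of two, each at most $j$ and less than $\ell$. Hence $0\le i-i'<\min\{2j,\ell\}$.
\end{proof}

For the next three lemmas, let $G:=G_{h,\ell}$ and fix an arbitrary layering of $G$. Call $Z\subseteq V(G)$ \emph{balanced} if no component of $G-Z$ contains more than half of the tops of the long columns. A thin set can cut through only a few walls, so a thin balanced set has to follow a side of the frame.

\begin{lem}\label{startup}
  Let $Z$ be balanced and $K$-thin, where $800K\le w$. Then there is a cell $Q$ and a side of $Q$ such that at least $\ell/3$ of the $\ell$ trees of $Q$ along this side contain a vertex of depth at most $h$ whose distance from $Z$ is at most $1$.
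\end{lem}

\begin{proof}
  By Observations~\ref{spread} and \ref{size}, $|Z|\le20Kw\ell$. Call a cell \emph{damaged} if its trees and columns contain at least $w\ell/10$ vertices of $Z$. At most $200K\le w/4$ cells are damaged. In an undamaged cell $Q$, choose a row that avoids $Z$, and let $C_Q$ be the component of $G-Z$ containing it. Every ray or long column of $Q$ that avoids $Z$ lies in $C_Q$. In particular, $C_Q$ contains more than two thirds of the $4w^2\ell$ long columns of $Q$.

  In the $w\times w$ array of cells, at least $3w/4$ horizontal lines and at least one vertical line contain no damaged cell. If $C_Q=C_{Q'}$ for all undamaged cells $Q,Q'$ sharing a side, then one component of $G-Z$ contains more than half of all long columns. Since $Z$ is balanced, there are therefore undamaged cells $Q,Q'$ that share a side and have $C_Q\ne C_{Q'}$.

  Call a site on this side \emph{hit} if $Z$ contains one of its vertices, or a vertex of depth at most $h$ in one of its two trees. Consider a site that is not hit. Since $C_Q\neq C_{Q'}$, the set $Z$ meets all $w^2\ell$ rays of one of its two trees. A tree vertex of depth greater than $h$ lies on at most $w\ell$ rays, and a column vertex lies on at most $\ell$. So $Z$ has at least $w$ vertices in that tree and its columns. As $Q$ and $Q'$ are undamaged, this happens for at most $\ell/5$ sites.

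  Each of the at least $4\ell/5$ hit sites has a tree containing a vertex of depth at most $h$ within distance $1$ of $Z$. At least $2\ell/5$ of these trees lie in the same cell.
\end{proof}

After applying Lemma~\ref{startup}, we consider only the $\ell$ trees of $Q$ along the given side. In each of these trees that has a vertex as in the lemma, choose one such vertex and call it a \emph{source}. Each source distributes one unit of \emph{mass} evenly over the leaves below it. Thus each tree carries mass at most $1$, and each leaf carries mass at most $1/(w\ell)$.

A \emph{$(y,\alpha)$-bundle} is a set of leaves that is contained in $y$ consecutive trees and has mass at least $\alpha y$. The set of all leaves of the $\ell$ trees is an $(\ell,1/3)$-bundle.

\subsection{Percolation in Trees}

A thin set that is far from a source can intercept only a small part of its mass. We use this in the following form.

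\begin{lem}\label{percolation}
  Let $(B_x:x\in V(H))$ be an $H$-partition of $G$ with $c$-thin parts, and let $s\in\{0,\ldots,h\}$. Let $X,D\subseteq V(H)$ be at distance at least $s+2$ in $H$, and suppose that every source is within distance $1$ of $B_X$. If $B_D$ contains a $(y,\alpha)$-bundle, then
  \[ \alpha\le(4s+6)\,c\,|N_H(D)|\,b^{-s}. \]
\end{lem}

\begin{proof}
  Assume $\alpha>0$. Some source $v$ contributes mass at least $\alpha$ to the bundle. Let $Z:=B_{N_H(D)}$. Since $v\notin B_D$, the tree path from $v$ to any leaf of the bundle below $v$ meets $Z$. Each vertex of $Z$ is at distance at least $s+1$ from $B_X$, hence at least $s$ from $v$.

  Let $j\ge s$. By Observation~\ref{spread}, at most $(2j+1)c|N_H(D)|$ descendants of $v$ that are $j$ levels below $v$ belong to $Z$. Since $s$ and the depth of $v$ are both at most $h$, the mass below each of them is at most $b^{-s}2^{s-j}$. The result follows from $\sum_{j\ge s}(2j+1)2^{s-j}=4s+6$.
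\end{proof}

\subsection{A Connectivity Lemma}

The next lemma plays the role of the grid connectivity lemma in \cite{source}. It examines only as many rows as there are trees in the bundle, so it can be applied at every scale.

\begin{lem}\label{connectivity}
  Let $y$ and $M$ be powers of two with $w\le y\le\ell$ and $M\le\min\{y,w\ell/y\}$. Let $Z$ be $K$-thin and let $\alpha>36K/M$. Then every $(y,\alpha)$-bundle contains a $(y/M,\alpha-36K/M)$-bundle that lies in a single component of $G-Z$.
\end{lem}

\begin{proof}
  Take $y$ consecutive trees containing the bundle. Let $W$ consist of their leaves and of the vertices of their columns in rows $1,\ldots,y$. Each vertex of $W$ is within distance $2y+2w+1$ of one of the corresponding sites, and these sites form a path of length $2y-1$. So distances between vertices of $W$ are less than $12y$, and $|Z\cap W|\le12Ky$.

  Discard from the bundle each leaf whose ray meets $Z\cap W$. By Observation~\ref{rays}, a vertex of $W$ lies on at most $2y$ rays. The discarded mass is therefore at most
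  \[ 12Ky\cdot\frac{2y}{w\ell}\le\frac{24Ky}{M}. \]

  Choose $j\le y$ such that row $j$ contains at most $12K$ vertices of $Z\cap W$. Divide the $y$ trees into $M$ blocks of $y/M$ consecutive trees. The columns of each block meet row $j$ in a path. If this path meets $Z$, discard all leaves of the block. This removes mass at most $12Ky/M$.

  Some block retains mass at least $(\alpha-36K/M)y/M>0$. Its path in row $j$ avoids $Z$, and each of its remaining leaves is joined to this path by a portion of a ray inside $W\setminus Z$. These leaves form the required bundle.
\end{proof}

\subsection{The Proof}

The plan is as follows. A balanced separator $X$ of $H$ provides the sources. We then use Lemma~\ref{connectivity} to follow a shrinking bundle into smaller and smaller subsets of $V(H)$, each with few neighbours. By Lemma~\ref{percolation}, these subsets cannot move beyond distance roughly $\log_b(tc)$ from $X$. Hence the bundle must run out of trees before that happens, which gives an upper bound on $\ell$. On the other hand, $\ell$ can be close to $\sqrt n$. We begin with the simpler case in which $H$ is a tree.

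\begin{lem}\label{tree_lemma}
  Let $s\in\{0,\ldots,h\}$ and let $M$ be a power of two, with
  \[ b^s>6(4s+6)c,\qquad 216(s+2)c\le M\le w,\qquad 800c\le w. \]
  If $G_{h,\ell}\subseteq T\boxtimes P\boxtimes K_c$ for a tree $T$ and a path $P$, then $\ell<wM^{s+1}$.
\end{lem}

\begin{proof}
  Suppose that $\ell\ge wM^{s+1}$. Take a layering and a $T$-partition with $c$-thin parts. Choose $x_0\in V(T)$ such that $B_{x_0}$ is balanced, obtain sources from Lemma~\ref{startup}, and root $T$ at $x_0$. For $j=0,\ldots,s+2$ we find a node $x_j$ of depth $j$ such that $B_{D_j}$ contains an $(\ell/M^j,\,1/3-36cj/M)$-bundle, where $D_j$ consists of $x_j$ and its descendants. Note that $1/3-36cj/M\ge1/6$ throughout.

  This holds for $j=0$. Given the bundle for some $j\le s+1$, apply Lemma~\ref{connectivity} with $Z:=B_{x_j}$, which is allowed because $M\le w\le\ell/M^j$. The new bundle lies in $B_D$ for one component $D$ of $T-x_j$. It is a non-empty subset of $B_{D_j}$, so $D$ is the subtree rooted at a child $x_{j+1}$ of $x_j$.

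  The set $D_{s+2}$ has one neighbour in $T$ and is at distance $s+2$ from $x_0$. Lemma~\ref{percolation} gives $1/6\le(4s+6)cb^{-s}$, a contradiction.
\end{proof}

For general $H$ we choose the cuts ourselves, and each round loses a factor of up to $w$. The short columns allow $M$ to grow as $y$ shrinks, which keeps the number of rounds small.

\begin{lem}\label{general_lemma}
  Let $K:=(t+1)c$, let $\rho:=2+\log\log_w\ell$, and let $s\in\{0,\ldots,h\}$, with
  \[ b^s>12(4s+6)K,\qquad 2600\rho K^2\le w. \]
  If $G_{h,\ell}$ has a $(t,\Delta,c)$-structure, then $\ell<(t+1)(\Delta+1)^{s+1}w^{\rho+1}$.
\end{lem}

\begin{proof}
  Take the layering and the $H$-partition given by Observation~\ref{partitions}. Choose $X\subseteq V(H)$ with $|X|\le t+1$ such that $B_X$ is balanced. This set is $K$-thin, so Lemma~\ref{startup} provides sources. Let $A$ be the set of vertices of $H$ within distance $s+1$ of $X$. Then $|A|\le(t+1)(\Delta+1)^{s+1}$, and it suffices to prove that $|A|>\ell/w^{\rho+1}$.

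  Let $m$ be the power of two with $w/2<m\le w$. Put $y_0:=\ell$ and, as long as $y_j\ge w$, put
  \[ M_j:=\min\{y_j,\,m\ell/y_j\},\qquad k_j:=M_j/m,\qquad y_{j+1}:=y_j/M_j . \]
  Each $k_j$ is a positive integer. Let $r\ge1$ be the first index with $y_r<w$. For $j<r-1$ we have $y_{j+1}>1$, so $M_j=m\ell/y_j$ and $m\ell/y_{j+1}=(m\ell/y_j)^2$. Hence $m^{2^{r-1}}=m\ell/y_{r-1}\le\ell$. Since $m\ge\sqrt w$, this gives $r\le\rho$.

  We construct sets $V(H)=D_0\supseteq D_1\supseteq\cdots\supseteq D_r$ such that
  \begin{enumerate}
    \item[(a)] $|N_H(D_j)|\le2(t+1)$;
    \item[(b)] $|A\cap D_j|\le|A|/(k_0\cdots k_{j-1})$; and
    \item[(c)] $B_{D_j}$ contains a $(y_j,\,1/3-j/(6\rho))$-bundle.
  \end{enumerate}
  These hold for $j=0$. Given $D_j$ with $j<r$, apply Lemma~\ref{separate} with $k:=k_j$, with $S_0:=N_H(D_j)$, and with $\omega$ the indicator function of $A\cap D_j$. The resulting set $S$ has size at most $6k_j(t+1)^2$, so $B_S$ is $6k_jK^2$-thin. Apply Lemma~\ref{connectivity} to the bundle in (c), with $Z:=B_S$ and $M:=M_j$. The second parameter of the bundle decreases by
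  \[ \frac{36\cdot6k_jK^2}{M_j}=\frac{216K^2}{m}\le\frac1{6\rho}. \]
  The new bundle lies in $B_{D_{j+1}}$ for some component $D_{j+1}$ of $H-S$. This component meets $D_j$ and avoids $N_H(D_j)$, so it is contained in $D_j$. Properties (a) and (b) now follow from Lemma~\ref{separate}(i).

  If $A\cap D_r=\emptyset$, then Lemma~\ref{percolation} gives $1/6\le2(4s+6)Kb^{-s}$, contrary to our hypothesis. So $|A\cap D_r|\ge1$, and (b) gives
  \[ |A|\ge k_0\cdots k_{r-1}=\frac{\ell}{y_rm^r}>\frac{\ell}{w^{\rho+1}}. \qedhere \]
\end{proof}

We now define one graph $G^*\in\mathcal G_{n,d}$ that gives all three lower bounds. Call $h$ \emph{admissible} if $w=b^h$ satisfies $\max\{20,\log n\}\le w\le n^{1/10}$. For each admissible $h$, let $\ell$ be the largest power of two with $w^7\ell^2\le n$. Then
\begin{equation}\label{ell}
  \log_b\ell\ge L/2-4h ,
\end{equation}
and $w\le\ell\le2^w$. By Observation~\ref{size}, $G_{h,\ell}$ has at most $n/b^h$ vertices. Let $G^*$ be the disjoint union of these graphs over all admissible $h$, with isolated vertices added to bring the total to $n$.

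Given $t$ and $c$, put $\kappa:=\log_b(tc)$ and
\begin{equation}\label{choice}
  h:=\lceil2\kappa+\log L\rceil+14,\qquad
  s:=\min\{i\in\mathbb Z_{\ge0}: b^i>24(4i+6)tc\}.
\end{equation}
Then $s\le\kappa+O(\log(\kappa+2))$. Also $s\le h$, because $b^{h-\kappa}\ge2^{h/2+7}>24(4h+6)$. Suppose that $L$ exceeds a suitable absolute constant and that $\kappa\le L/30$. Then
\[ h\le L/10,\qquad w\ge b^{14}L(tc)^2,\qquad \rho\le2+\log(L/h)\le L . \]
Since $\log n\le bL$ and $(t+1)c\le2tc$, it follows that $h$ is admissible and that the numerical hypotheses of Lemma~\ref{general_lemma} hold.

\begin{proof}[Proof of Theorem~\ref{tradeoff}(a)]
  Suppose that $G^*$ has a $(t,\Delta,c)$-structure, and write $\eta:=\eta(\mu,\kappa)$. Since $\eta\ge\kappa+1$, the claim is trivial for large $C$ if $L$ is bounded or $\kappa>L/30$. Otherwise, choose $h$ and $s$ as in \eqref{choice} and put $x:=L/h$. Lemma~\ref{general_lemma} and \eqref{ell}, with $t+1\le w$, give
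  \begin{equation}\label{key}
    L/2\le(s+1)(\mu+1)+h(8+\log x).
  \end{equation}
  The first term on the right is at most $\mu\kappa+O(\eta)$.

  To bound the second, divide \eqref{key} by $h$ to get $x/2\le2(\mu+1)+8+\log x$, so $x=O(\mu+1)$. Then $L=xh=O((\mu+1)(\kappa+\log L))$, which implies $\log L=O(\log(\mu+2)+\log(\kappa+2))$. Therefore $h=O(\kappa+\log(\mu+2))$ and
  \[ h(8+\log x)=O\big(\kappa\log(\mu+2)+\log^2(\mu+2)\big)=O(\eta). \qedhere \]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
  Consider a $(t,\Delta,c)$-structure of $G^*$, and let $u:=\log_b(t\Delta c)=\mu+\kappa$. We may assume $u\le\sqrt{2L}$, so that $\eta(\mu,\kappa)=O(\sqrt L\log(L+1))$. By Theorem~\ref{tradeoff}(a),
  \[ u^2\ge4\mu\kappa\ge2L-O(\sqrt L\log(L+1)). \]
  Hence $\sqrt{2L}-u=(2L-u^2)/(\sqrt{2L}+u)=O(\log(L+1))$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main_tree}]
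  Suppose that $G^*\subseteq T\boxtimes P\boxtimes K_c$. We may assume that $L$ is large and that $\kappa:=\log_bc\le\sqrt{L/2}$. Choose $h$ and $s$ as in \eqref{choice} with $t=1$, so $h=O(\sqrt L)$. Let $M$ be the least power of two with $M\ge216(s+2)c$. Then $M\le432Lc\le w$, and Lemma~\ref{tree_lemma} applies. With \eqref{ell}, it gives
  \[ L/2-5h<(s+1)\log_bM\le(\kappa+O(\log L))^2 . \]
  Thus $\kappa\ge\sqrt{L/2}-O(\log L)$.
\end{proof}

\section{Proof of the Upper Bounds}

We start from a product structure with a short path, and then reduce the degree of its first factor. Planarity is used only through the following result.

\begin{thm}[Hendrey and Wood {\cite[Theorem~2]{hw}}]\label{short}
  Let $0<\varepsilon<1/2$ and let $G$ be an $n$-vertex planar graph. Then $G\subseteq H_0\boxtimes P\boxtimes K_{c_0}$, where $\tw(H_0)\le3$, $c_0\le24+8/\varepsilon$, and $P$ is a path with at most $(32/\varepsilon+52)n^{(1+\varepsilon)/2}$ vertices.
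\end{thm}

\subsection{Reducing the Degree}

As in the construction of tree-partitions of bounded-degree graphs \cite{do,wood}, we repeatedly remove a boundary set and a separator, and continue with their neighbours. The difficulty is that the boundary must stay small in all layers at once. We give each boundary vertex an age, and balance a single weight that is exponential in the age. This keeps every boundary vertex close to a recent separator.

\begin{lem}\label{reduce}
  Let $G$ have maximum degree at most $d$. Suppose that $G$ has a layering and an $H_0$-partition, with $\tw(H_0)\le3$, whose parts are $c_0$-thin and have at most $p$ vertices, where $c_0,p\ge1$. For each integer $s\ge1$, there exists $k=O(d^2p^{1/s})$ such that, with $c_1:=72c_0s^2b^s$,
  \begin{enumerate}
    \item[(a)] $G$ has a $(4,2066k,c_1)$-structure; and
    \item[(b)] $G$ has a $(1,2066k,c_1+8kc_0)$-structure whose first factor is a tree.
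  \end{enumerate}
\end{lem}

\begin{proof}
  Let $(B_x:x\in V(H_0))$ be the given partition. The layering remains fixed. Put
  \[ \Phi:=16dp,\qquad\lambda:=\lfloor\Phi^{1/s}\rfloor+1,\qquad k:=4d\lambda . \]
  A \emph{state} consists of sets $Y\subseteq U\subseteq V(G)$ and a positive integer \emph{age} $a(v)$ for each $v\in Y$, such that
  \begin{enumerate}
    \item[(i)] $\sum_{v\in Y}\lambda^{a(v)-1}\le\Phi$; and
    \item[(ii)] for each $j\ge1$ there is an $8c_0$-thin set $Z_j\subseteq V(G)$ such that every vertex of age $j$ is within distance $j$ of $Z_j$ in $G$.
  \end{enumerate}
  Since $\lambda^s>\Phi$, all ages are at most $s$. The vertices of age $j$ in a given layer are therefore covered by balls of radius $s$ around at most $8c_0(2s+1)$ vertices of $Z_j$. Each such ball has at most $1+d(b^s-1)/(b-1)\le3b^s$ vertices. Summing over $j$ shows that $Y$ is $c_1$-thin in every state.

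  We prove the following by induction on $|U|$. For each state, $G[U]$ has an $H$-partition with $c_1$-thin parts, where $H$ has treewidth at most $4$ and maximum degree at most $2066k$, and $Y$ is contained in the part of a \emph{root} vertex of degree at most $1033k$. Taking $U=V(G)$ and $Y=\emptyset$ then gives (a).

  If $U=\emptyset$, use one empty part. Otherwise we may assume $Y\ne\emptyset$, since an empty $Y$ can be replaced by a single vertex of $U$ of age $1$. Let $U':=U\setminus Y$. Give each $u\in U'$ the weight $\sum\lambda^{a(v)}$, where the sum is over its neighbours $v\in Y$. Let $\omega(x)$ be the total weight of $U'\cap B_x$. By (i), $\omega(H_0)\le d\lambda\Phi$. Apply Lemma~\ref{separate} to $H_0$, $\omega$ and $k$, with $S_0=\emptyset$, to obtain a set $S$ with $|S|\le8k$.

  Sort the components of $H_0-S$ into at most $1024k$ classes according to their neighbourhoods. Within each class, form groups greedily, closing a group as soon as its weight exceeds $\omega(H_0)/k$. Fewer than $k$ groups are closed, and each class has at most one further group. Let $D_1,\ldots,D_q$ be the vertex-sets of the groups. Then
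  \[ q\le1025k,\qquad |N_{H_0}(D_i)|\le8,\qquad \omega(D_i)\le2\omega(H_0)/k\le\Phi/2 . \]

  Let $U_i:=U'\cap B_{D_i}$, and let $Y_i$ be the set of vertices in $U_i$ with a neighbour in $U\setminus U_i$. Any such neighbour lies in $Y$ or in $U'\cap B_{N_{H_0}(D_i)}$. If $u\in Y_i$ has a neighbour $v\in Y$, choose one and give $u$ age $a(v)+1$. Otherwise give $u$ age $1$.

  Vertices of the first kind contribute at most $\omega(D_i)\le\Phi/2$ to the sum in (i). There are at most $8dp=\Phi/2$ vertices of the second kind, and each contributes $1$. For (ii), use $B_{N_{H_0}(D_i)}$ for age $1$ and the old set $Z_j$ for age $j+1$. Thus $U_i$ and $Y_i$ form a state. Since $|U_i|<|U|$, induction gives an $H_i$-partition of $G[U_i]$ with root $z_i$.

  Form a graph $J$ from $H_0[S]$ by adding each $z_i$ with neighbourhood $N_{H_0}(D_i)$, and then a vertex $z$ adjacent to all other vertices. The graph $J-z$ is a minor of $H_0$: contract one component from each group and delete the other components. Hence $\tw(J)\le4$. Also $|V(J)|\le1033k+1$.

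  Obtain $H$ by attaching each $H_i$ to $J$ at $z_i$, and let $z$ be its root. The treewidth and degree bounds hold. Assign the part $Y$ to $z$ and the part $U'\cap B_x$ to each $x\in S$, and keep the parts of each $H_i$. An edge of $G[U]$ leaving $U_i$ joins $Y_i$ to the part of a neighbour of $z_i$. An edge with neither end in any $U_i$ is respected because $J$ contains $H_0[S]$ and $z$ is adjacent to all of $S$. So this is the required $H$-partition.

  For (b), run the same induction, but at each step merge $z$ and $S$ into a single root adjacent to $z_1,\ldots,z_q$. Its part $Y\cup(U'\cap B_S)$ is $(c_1+8kc_0)$-thin, and the resulting graph is a tree.
\end{proof}

The graphs of \cite{source} have diameter $O(\log n)$, so the planar graph product structure theorem lets us apply Lemma~\ref{reduce} to them with $c_0=3$ and $p=O(\log n)$. Taking $s=\lceil\sqrt{\log\log n}\rceil$ gives $t\Delta c\le2^{O(\sqrt{\log\log n})}$, as stated in the introduction.

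\subsection{The Proof}

\begin{cor}\label{upper}
  For each integer $s\ge3$ there exists $\Delta_s=O(b^4n^{1/(2s-2)})$ such that every $G\in\mathcal G_{n,d}$ has a $(4,\Delta_s,O(s^3b^s))$-structure, and also a $(1,\Delta_s,O(s^3b^s+s\Delta_s))$-structure whose first factor is a tree.
\end{cor}

\begin{proof}
  Theorem~\ref{short} with $\varepsilon=1/s$ lets us apply Lemma~\ref{reduce} with $c_0=O(s)$ and $p=O(s^2n^{(s+1)/(2s)})$. Then $p^{1/s}=O(n^{1/(2s-2)})$, and $d^2\le b^4$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main} and \ref{main_tree}]
  Let $\sigma:=\sqrt{L/2}$ and $s:=\lceil\sigma\rceil+2$. Then $n^{1/(2s-2)}\le b^\sigma$. In the second structure of Corollary~\ref{upper}, the degree of the tree and the order of the clique are both at most $b^{\sigma+O(\log(L+1))}$. This proves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tradeoff}(b)]
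  Choose an absolute constant $C_1>0$ such that the first structure in Corollary~\ref{upper} has degree at most $b^{C_1+L/(2s-2)}$ and clique order at most $b^{s+C_1\log s}$. Take $C\ge C_1+3$. The hypothesis implies $\kappa\ge C\log(\kappa+2)$, so $s:=\lfloor\kappa-C_1\log(\kappa+2)\rfloor\ge3$. For this $s$, the clique has order at most $b^\kappa=c$. Moreover,
  \[
    (\mu-C_1)(s-1)\ge\mu\kappa-(C_1+2)\mu\log(\kappa+2)-C_1\kappa
    \ge\mu\kappa-C\eta(\mu,\kappa)\ge L/2 .
  \]
  Hence $C_1+L/(2s-2)\le\mu$, and the degree is at most $\Delta$.
\end{proof}

\section{Open Problems}

The graph $H$ in Theorem~\ref{tradeoff}(b) has treewidth at most $4$, one more than in the planar graph product structure theorem. The increase comes from the vertex $z$ in the proof of Lemma~\ref{reduce}, and we do not know whether it can be avoided.
\begin{quote}
  Does Theorem~\ref{tradeoff}(b) hold with $H$ of treewidth $3$? Can $H$ also be planar?
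\end{quote}

Theorem~\ref{tradeoff} does not give the exact exponent of $n$ in the degree of $H$ for particular small values of $t$ and $c$. The case $t=c=3$ would be the most interesting to settle. The polylogarithmic factors in Theorems~\ref{main} and \ref{main_tree} also remain to be determined.

\end{document}
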